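\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=1pt}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hh}{\hat{\mathbb H}}
\newcommand{\e}{\epsilon}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\Large\bf Large deviation principle for equations driven by infinite-dimensional semimartingales without a priori exponential tightness}
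\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For stochastic differential equations driven by uniformly exponentially tight semimartingales, Ganguly showed that a large deviation principle passes from the inputs to the solutions, provided the solutions are already known to be exponentially tight. We remove that assumption. For finite-dimensional state spaces, it is enough that the limiting equation has a unique solution which does not explode. For every separable Banach space, we determine exactly which moduli of continuity of the coefficient allow the same conclusion for all integrators. The modulus need only control a measure of noncompactness, and only locally. In particular, Lipschitz coefficients are always allowed if and only if the space has finite cotype. They are allowed in every space when the norm on the integrands has the ideal property. For Hilbert--Schmidt integrands, the exact condition is Osgood's.
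\end{abstract}

\section{Introduction}
Large deviation theory describes probabilities that vanish at an exponential rate. Random elements $\xi_n$ of a Polish space satisfy a {\bf large deviation principle} (LDP) with rate function $I$ if, for all Borel sets $A$,
\[
-\inf_{A^\circ}I\le\liminf_n\frac1n\log P[\xi_n\in A]\le\limsup_n\frac1n\log P[\xi_n\in A]\le-\inf_{\bar A}I .
\]
The rate function is {\bf good} if its level sets are compact. In that case $\{\xi_n\}$ is {\bf exponentially tight}: for each $a>0$, some compact set $\mathcal K$ has $\limsup_n n^{-1}\log P[\xi_n\notin\mathcal K]\le-a$ (see \cite{DZ}).

We study the equations
\begin{equation}\label{sde}
X_n=U_n+F_n(X_n)_-\cdot Y_n
\end{equation}
in a separable Banach space $\LL$. The $Y_n$ are $(\LL,\Hh)^\#$-semimartingales in the sense of Kurtz and Protter \cite{KP}, a class that includes white noise, Poisson random measures and occupation measures. The coefficients $F_n$ map $\LL$ into the space $\Hh$ of integrands, and $\bar Y_n$ denotes the sequence of coordinates of $Y_n$. Definitions are recalled in Section \ref{sec:semi}. If $(U_n,\bar Y_n)$ has rate function $I$, one expects the large deviations of $\Xi_n=(U_n,X_n,\bar Y_n)$ to be governed by the deterministic equation
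\begin{equation}\label{ode}
x=u+F(x)\cdot y
\end{equation}
through the rate function
\begin{equation}\label{rate}
J(u,x,y)=\begin{cases}I(u,y),& I(u,y)<\infty\text{ and \eqref{ode} holds},\\ \infty,&\text{otherwise.}\end{cases}
\end{equation}
The basic hypotheses are the following.

\begin{condition}\label{basic}\leavevmode
\begin{enumerate}
\item $\{Y_n\}$ is a uniformly exponentially tight (UET) sequence of standard $(\LL,\Hh)^\#$-semimartingales. The processes $U_n$, $X_n$ and $F_n(X_n)$ are cadlag and adapted, and \eqref{sde} holds.
\item $\{(U_n,\bar Y_n)\}$ satisfies an LDP in $D_{\LL\times\R^\infty}[0,\infty)$ with a good rate function $I$.
\item $F_n,F:\LL\to\Hh$ are measurable, and $F_n(x_n)\to F(x)$ whenever $x_n\to x$.
\item If $I(u,y)<\infty$, then \eqref{ode} has at most one cadlag solution on each interval $[0,t]$.
\end{enumerate}
\end{condition}

The UET property is due to Garcia \cite{Gar}, who treated finite-dimensional equations. Ganguly \cite[Theorem 6.3]{Gan} obtained the following infinite-dimensional result.

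\begin{theorem}\label{old}
Under Condition \ref{basic}, if $\{\Xi_n\}$ is exponentially tight, then it satisfies an LDP with rate function $J$.
\end{theorem}

The extra hypothesis concerns the unknown solutions, and has to be verified anew for each model. Huang, Wei and Duan \cite[Theorem 1.1]{HWD} removed it when both the state and the noise are finite-dimensional. They require $F_n=F$ to be bounded and Lipschitz, and $Y_n$ to be quasi-left-continuous with certain exponential bounds on its characteristics. Our aim is to decide when the hypothesis can be removed in the full setting of Theorem \ref{old}.

A {\bf modulus} is a continuous, concave, strictly increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. Put
\[
r_i=\omega^{-1}(2^{-i}),\qquad c_i=2^ir_i\in(0,1],\qquad i\ge0 .
\]
Concavity gives $r_{i+1}\le r_i/2$. Splitting the integral at the points $r_i$ therefore shows that, for $1\le q<\infty$,
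\begin{equation}\label{osg}
\sum_ic_i^q=\infty\quad\Longleftrightarrow\quad\int_0^1\frac{r^{q-1}}{\omega(r)^q}\,dr=\infty .
\end{equation}
For $q=1$ this is {\bf Osgood's condition}.

Let $\chi(B)$ be the Hausdorff measure of noncompactness: the infimum of those $r$ for which finitely many balls of radius $r$ cover $B$. Write $\chi_F(B)=\lim_m\chi\big(\bigcup_{n\ge m}F_n(B)\big)$.

\begin{condition}\label{mnc}
For each point of $\LL$, there are a bounded neighborhood $O$ and a constant $C>0$ such that
\begin{equation}\label{chi}
\chi_F(B)\le C\omega(\chi(B)),\qquad B\subset O .
\end{equation}
\end{condition}

Given Condition \ref{basic}(iii), this is automatic if $\dim\LL<\infty$, since then $F_n\to F$ uniformly on bounded sets. It also holds if $\|F_n(x)-F_n(x')\|\le C\omega(\|x-x'\|)$ locally, uniformly in $n$. Adding a fixed compact map to the $F_n$ does not affect it. Conditions of this type come from the existence theory of ordinary differential equations \cite{Amb,GR}.

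The geometry of $\LL$ enters through the next definition, in which
\[
w(f_1,\dots,f_N)=\max_{\theta\in\{-1,1\}^N}\Big\|\sum_i\theta_if_i\Big\|,\qquad d_E(f)=\dist(f,E).
\]

\begin{definition}\label{adm}
The pair $(\LL,\omega)$ is {\bf admissible} if, for every $K$, there are an integer $N$ and a finite-dimensional subspace $E\subset\LL$ such that
\[
d_E(f_i)\ge c_i\ \text{ for }1\le i\le N\quad\Longrightarrow\quad w(f_1,\dots,f_N)>K .
\]
\end{definition}

The space $\Hh$ is a completed tensor product. Its norm is called {\bf left ideal} if $\|(S\otimes{\rm id})z\|\le\|S\|\|z\|$ for operators $S$ acting on the factor $\LL$. The injective, projective, Hilbert--Schmidt and $\gamma$-radonifying norms all have this property. Our main result is the following.

\begin{theorem}\label{main}
Assume Conditions \ref{basic} and \ref{mnc}, and one of the following:
\begin{enumerate}[label={\rm(\alph*)}]
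\item $(\LL,\omega)$ is admissible;
\item $\omega$ satisfies Osgood's condition, the norm of $\Hh$ is left ideal, and $\LL$ does not have finite cotype;
\item $\omega$ satisfies Osgood's condition, and $\Hh$ is the space of Hilbert--Schmidt operators between Hilbert spaces $\HH$ and $\LL$.
\end{enumerate}
Then $\{\Xi_n\}$ satisfies an LDP in $D_{\LL\times\LL\times\R^\infty}[0,\infty)$ with $J$ as a good rate function if and only if \eqref{ode} has a solution on $[0,\infty)$ whenever $I(u,y)<\infty$.
\end{theorem}

No growth condition is imposed on the coefficients, and paths of finite rate may jump. In each of the three cases the condition on $\omega$ is the best possible. To make this precise, call a system with $F_n=F$ a {\bf counterexample} if
\begin{itemize}[itemsep=0pt]
\item Condition \ref{basic} holds, and \eqref{ode} has a global solution whenever $I(u,y)<\infty$;
\item $F$ is bounded, and $\|F(x)-F(x')\|\le C\omega(\|x-x'\|)$ for all $x,x'$;
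\item $\{X_n\}$ is not tight, so that it satisfies no LDP with a good rate function.
\end{itemize}

\begin{theorem}\label{sharp}
Let $\LL$ be infinite-dimensional and $\omega$ a modulus. A counterexample exists
\begin{enumerate}
\item whenever $(\LL,\omega)$ is not admissible;
\item with a reasonable crossnorm on $\Hh$, if for some $q\in[2,\infty]$ we have $(c_i)\in\ell_q$ and $\LL$ contains almost isometric copies of every $\ell_q^m$;
\item with $\HH=\LL$ and the operator norm on $\Hh$, if $\LL$ is a Hilbert space and $\sum c_i^2<\infty$;
\item with $\HH=\R$, $\Hh=\LL$ and $Y_n(t)=t$, if Osgood's condition fails.
\end{enumerate}
\end{theorem}

Thus admissibility is necessary and sufficient for the conclusion of Theorem \ref{main} to hold for all integrators. The facts on cotype recalled in the Appendix give the following special cases.

\begin{corollary}\label{cor}
Assume Condition \ref{basic}.
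\begin{enumerate}
\item If $\dim\LL<\infty$, the conclusion of Theorem \ref{main} holds with no further hypothesis, whatever the dimension of the noise.
\item Let Condition \ref{mnc} hold with $\omega(r)=r$. The conclusion holds in every $\LL$ if the norm of $\Hh$ is left ideal. It holds for all norms, or equivalently for all reasonable crossnorms, if and only if $\LL$ has finite cotype.
\item If $\LL$ is an infinite-dimensional $L^p$ space, $1\le p<\infty$, then $(\LL,\omega)$ is admissible if and only if the integral in \eqref{osg} diverges for $q=\max(p,2)$.
\end{enumerate}
\end{corollary}

For instance, if $\LL=\ell_2$ and $\omega(r)\asymp r\log^\beta(1/r)$ near $0$, the exact range is $\beta\le1/2$ for the operator norm and $\beta\le1$ for the Hilbert--Schmidt norm. We do not determine the exact range for every individual norm, and the norm constructed in Theorem \ref{sharp}(i) need not be a crossnorm.

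The main difficulty is to keep $X_n$ near a finite-dimensional subspace. Condition \ref{mnc} does not allow one to compare two solutions. It only controls the distance from $X_n$ to a larger subspace $E_{j+1}$ in terms of the distance to a given subspace $E_j$, so the estimate does not close. We show that $X_n$ makes a bounded number of oscillations. Along a long chain of subspaces, two consecutive distances must then nearly agree at all times. The index at which this happens is random, but a union bound over a fixed number of indices costs nothing on the exponential scale. A Gronwall-type lemma in the quotient space finishes the argument. For a Gronwall lemma of Lowther that likewise avoids decomposing the integrator, see \cite{BCJR}.

Two other general approaches to large deviations are the variational method \cite{BDM} and the nonlinear semigroup method \cite{FK}. They use, respectively, the Wiener--Poisson structure of the noise and the Markov property, neither of which is available here.

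Section \ref{sec:semi} fixes the framework, and Section \ref{sec:uet} draws three consequences from the UET property. Section \ref{sec:cc} proves compact containment. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{sec:ldp} and \ref{sec:sharp}, and Section \ref{sec:ex} contains examples. The Appendix collects the Banach space facts.

\medskip\noindent
{\bf Notations:} $D_{\mathbb E}[0,\infty)$ is the space of cadlag $\mathbb E$-valued paths with the Skorohod topology. $A^\delta$ is the closed $\delta$-neighborhood of $A$. Subspaces denoted by $E$, with or without a subscript, are finite-dimensional. The {\em $\delta$-exit times} of a cadlag path $v$ are $\tau_0=0$ and $\tau_{i+1}=\inf\{t>\tau_i:\|v(t)-v(\tau_i)\|>\delta\}$. Filtrations satisfy the usual conditions.

\section{Infinite-dimensional semimartingales}\label{sec:semi}
We follow \cite{KP} and \cite[Sections 2 and 3]{Gan}. Let $\HH$ be a separable Banach space. An $\HH^\#$-semimartingale is a family $Y(h,\cdot)$, $h\in\HH$, of real semimartingales starting at $0$ which is almost surely linear in $h$.

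Fix linearly independent vectors $\phi_1,\phi_2,\dots$ with dense span $\HH_0$, and put $\bar Y=(Y(\phi_j,\cdot))_j$. The sequence is finite if $\dim\HH<\infty$. (A pseudo-basis, as used in \cite{Gan}, can be thinned to such a sequence, the discarded coordinates being linear functions of the others.) Let $\LL_0$ be a dense subspace of $\LL$ spanned by countably many vectors. Then $\Hh$ is the completion of $\Hh_0=\LL_0\otimes\HH_0$ in an arbitrary norm. The norm is a {\em reasonable crossnorm} if it lies between the injective norm and the projective norm $\|\cdot\|_\pi$. The left ideal property will be used only for finite rank operators $S:\LL\to\LL_0$.

A cadlag adapted process is {\em simple} if it takes values in a finite-dimensional subspace of $\Hh_0$. Its integral is defined by linearity from $(\xi f\otimes h)_-\cdot Y=f\int\xi(s-)\,dY(h,s)$. Let
\[
p_n(T,k)=\sup_ZP\Big[\sup_{t\le T}\|Z_-\cdot Y_n(t)\|>k\Big],
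\]
where $Z$ ranges over simple processes with $\|Z\|\le1$, adapted to the filtration of $Y_n$. Then $Y_n$ is a {\bf standard $(\LL,\Hh)^\#$-semimartingale} if $p_n(T,k)\to0$ as $k\to\infty$, for every $T$. The sequence is {\bf UET} if, for all $T,a>0$, there is $k=k(T,a)>0$ with
\[
\limsup_n\frac1n\log p_n(T,k)\le-a .
\]

Every cadlag adapted $\Hh$-valued $Z$ is a uniform limit of simple processes. Their integrals converge in probability, locally uniformly, and the limit is $Z_-\cdot Y_n$. If $\|Z\|\le1$, the approximations can be retracted to the unit ball, so the bound $p_n(T,k)$ applies to $Z$ too. For stopping times $\sigma\le\tau$, integrating $Z1_{[\sigma,\tau)}$ gives the increment of $Z_-\cdot Y_n$ over $(\sigma,\tau]$.

We next define the integral in \eqref{ode}. For $z=\sum f_j\otimes\phi_j\in\Hh_0$ and $v\in\R^\infty$, let $zv=\sum v_jf_j$. For an $\Hh_0$-valued step function $z=\sum z_i1_{[t_i,t_{i+1})}$ and $y\in D_{\R^\infty}[0,\infty)$, put
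\[
z\cdot y(t)=\sum_iz_i\big(y(t_{i+1}\wedge t)-y(t_i\wedge t)\big),\qquad \|y\|_T=\sup_{\|z\|\le1}\|z\cdot y(T)\| .
\]
If $\|y\|_T<\infty$ for all $T$, the integral extends by uniform approximation to all $z\in D_{\Hh}[0,\infty)$, and
\begin{equation}\label{det}
\|z\cdot y(t)\|\le\|y\|_T\sup_{s<t}\|z(s)\|,\qquad t\le T .
\end{equation}
Taking $z_i=\pm f\otimes\phi_j$ shows that each coordinate of $y$ then has locally finite variation. For a reasonable crossnorm, $\|y\|_T$ is the total variation of $y$ as a path in $\HH^*$, and the integral is the one used in \cite{Gan}. The next lemma is a version of \cite[Theorem 5.1]{Gan}.

\begin{lemma}\label{fv}
If $I(u,y)<\infty$, then $\|y\|_T<\infty$ for all $T$.
\end{lemma}
\begin{proof}
Let $a>I(u,y)$ and $k=k(T+1,a)$. Take $\|z_i\|\le1$ and continuity points $t_0<\dots<t_m<T+1$ of $y$. The map $(u',y')\mapsto\|\sum z_i(y'(t_{i+1})-y'(t_i))\|$ is continuous at $(u,y)$. If its value there exceeded $k$, the LDP lower bound and the UET property would give $I(u,y)\ge a$. So the value is at most $k$, and right continuity yields $\|y\|_T\le k$.
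\end{proof}

\section{Uniform exponential tightness}\label{sec:uet}
In this section and the next, we work under the assumptions of Theorem \ref{main}. Fix $T,a>0$, and write $k=k(T,a)$, $p_n=p_n(T,k)$ and $\kappa=33k$.

A statement depending on $n$ holds {\bf $a$-surely} if it holds outside events $B_n$ with $\limsup_nn^{-1}\log P[B_n]\le-a$. Any fixed finite number of such statements hold $a$-surely together, with the same $a$.

Let $\tn{f_1,\dots,f_N}$ denote $w(f_1,\dots,f_N)$ in case (a), and $\sum\|f_i\|$ in cases (b) and (c). In either case,
\begin{equation}\label{matrix}
f_i=\sum_lm_{il}g_l\quad\Longrightarrow\quad\tn{(f_i)}\le\Big(\max_l\sum_i|m_{il}|\Big)\tn{(g_l)} .
\end{equation}
Finite-dimensional spaces fall under case (a), with $E=\LL$. In case (c) we may therefore assume $\dim\LL=\infty$.

The point of the first lemma is that its bound does not depend on $N$.

\begin{lemma}\label{incr}
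Fix $N$. For each $n$, let $Z$ be cadlag and adapted with $\|Z\|\le1$, and let $\tau_0\le\dots\le\tau_N\le T$ be stopping times. Denote by $\Delta_i(Z)$ the increment of $Z_-\cdot Y_n$ over $(\tau_{i-1},\tau_i]$. Then $\tn{\Delta_1(Z),\dots,\Delta_N(Z)}\le\kappa$ $a$-surely.
\end{lemma}
\begin{proof}
We bound the probability of failure by $C_Np_n$, with $C_N$ depending only on $N$. By approximation, $Z$ may be taken simple, with values in $E\otimes\HH_0$ for some $E\subset\LL_0$. Write $\Sigma(Z)=\sum_i\|\Delta_i(Z)\|$.

\smallskip\noindent{\it Case (a).} Using the $2^N$ integrands $\sum_i\pm Z1_{[\tau_{i-1},\tau_i)}$, we get, for any norm on $\Hh$,
\begin{equation}\label{signs}
P\big[w(\Delta_1(Z),\dots,\Delta_N(Z))>k\big]\le2^Np_n .
\end{equation}

\noindent{\it Case (b).} Choose a finite subset $\Lambda$ of the unit ball of $\LL^*$ with $\max_{\lambda\in\Lambda}\lambda(f)\ge\|f\|/2$ on $E$. By the Maurey--Pisier theorem, there is a linear map $Q:\ell_\infty(\Lambda^N)\to\LL_0$ with $\|v\|/2\le\|Qv\|\le\|v\|$. Define contractions
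\[
S_if=Q\big((\lambda_i(f))_{(\lambda_1,\dots,\lambda_N)\in\Lambda^N}\big).
\]
The integrand $\sum_i1_{[\tau_{i-1},\tau_i)}(S_i\otimes{\rm id})Z$ is bounded by $1$. Its integral at time $T$ is $\sum_iS_i\Delta_i(Z)$, which has norm at least $\Sigma(Z)/4$. Hence $P[\Sigma(Z)>4k]\le p_n$.

\smallskip\noindent{\it Case (c).} Write $Z=\sum_{j\le d}e_j\otimes h_j$ with $e_j\in\LL_0$ orthonormal, so that $\sum\|h_j\|^2\le1$. For $\theta\in\{-1,1\}^d$, put $H_\theta=\sum\theta_jh_j$, and let $\Av$ denote the average over $\theta$. Expanding the fourth power gives $\Av\|H_\theta\|^4\le3$.

Let $H'_\theta$ be the radial retraction of $H_\theta$ to the ball of radius $4$, and $H''_\theta=H_\theta-H'_\theta$. Then $\|H''_\theta\|\le\|H_\theta\|^2/16$, so $\Av\|H''_\theta\|^2\le1/64$. With orthonormal vectors $e_\theta\in\LL_0$, the process
\[
Z^+=8\cdot2^{-d/2}\sum_\theta e_\theta\otimes H''_\theta
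\]
is therefore simple and bounded by $1$. Moreover $\Av|\Delta_i(H''_\theta)|\le\|\Delta_i(Z^+)\|/8$, where we use $\Delta_i$ also for the real integrals of $\HH$-valued processes.

Let $\Theta$ be the random set of those $\theta$ for which $\sum_i|\Delta_i(H'_\theta)|\le4k$. By \eqref{signs} for $e_1\otimes H'_\theta/4$, each $\theta$ has $P[\theta\notin\Theta]\le2^Np_n$. So $\Av1_{\Theta^c}\le1/16$ outside an event of probability at most $2^{N+4}p_n$. Since $\Delta_i(H_\theta)=\sum_j\theta_j\langle e_j,\Delta_i(Z)\rangle$, the inequalities of Khintchine and Cauchy--Schwarz then give
\[
\Av1_\Theta|\Delta_i(H_\theta)|\ge\big(\tfrac12-\tfrac14\big)\|\Delta_i(Z)\| .
\]
Summing over $i$, we find $\Sigma(Z)\le16k+\frac12\Sigma(Z^+)$.

Iterate this $N$ times. The last integrand satisfies $\Sigma\le2Nk$ outside an event of probability at most $p_n$. Thus $\Sigma(Z)\le32k+2^{-N}2Nk\le33k$ outside an event of probability at most $(N2^{N+4}+1)p_n$.
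\end{proof}

For a cadlag path $v$, let $N_\delta(v)$ be the largest number of disjoint intervals $(s,t]\subset[0,T]$ with $\|v(t)-v(s)\|\ge\delta$. Note that $N_{2\delta}(v+v')\le N_\delta(v)+N_\delta(v')$.

\begin{lemma}\label{osc}
For $b,\delta>0$, there is $N$ such that $N_\delta(Z_{n-}\cdot Y_n)<N$ $a$-surely whenever the $Z_n$ are cadlag, adapted and bounded by $b$.
\end{lemma}
\begin{proof}
Let $\tau_i$ be the $\delta/3$-exit times of the integral. Every interval counted by $N_\delta$ contains one of them. So $N_\delta\ge N$ forces $\tau_N\le T$, and then the first $N$ increments have norm at least $\delta/3$. Take $N$ from Lemma \ref{geom}(ii) with $K=3b\kappa/\delta$, and apply Lemma \ref{incr} to $Z_n/b$ and the times $\tau_i\wedge T$.
\end{proof}

The next lemma takes the place of Gronwall's inequality.

\begin{lemma}\label{gron}
For $C,\eta>0$, there are $\e\in(0,\eta]$ and a subspace $E_*$ with the following property. Let $E\supset E_*$, let the $Z_n$ be cadlag and adapted, and put $R_n=Z_{n-}\cdot Y_n$. Then, $a$-surely, the inequality
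\begin{equation}\label{premise}
\|Z_n(t)\|\le C\omega\big(\e+d_E(R_n(t))\big)\quad\text{for all }t<T
\end{equation}
implies $\sup_{t\le T}d_E(R_n(t))\le\eta$.
\end{lemma}
\begin{proof}
Choose $i_0\ge1$ with $r_{i_0}\le\eta$. Take $M$ and $E_*$ from Lemma \ref{geom}(i) with $K=4C\kappa$, and put $\e=r_M$. Let $\zeta$ be the infimum of the times at which the inequality in \eqref{premise} fails, capped at $T$. Set $\tau_{M+1}=0$ and
\[
\tau_i=\zeta\wedge\inf\{t:d_E(R_n(t))>r_i\},\qquad i_0\le i\le M .
\]
Thus $\tau_{i+1}\le\tau_i$. For $t<\tau_i$ we have $\|Z_n(t)\|\le C\omega(2r_i)\le2C2^{-i}$. Hence the integrand $(2C)^{-1}\sum_i2^iZ_n1_{[\tau_{i+1},\tau_i)}$ is bounded by $1$. By Lemma \ref{incr}, the vectors $g_i=2^i(R_n(\tau_i)-R_n(\tau_{i+1}))$ satisfy $\tn{(g_i)}\le2C\kappa$ $a$-surely. Put
\[
f_i=2^iR_n(\tau_i)=\sum_{l=i}^M2^{i-l}g_l .
\]
By \eqref{matrix}, $\tn{(f_i)}\le4C\kappa$ $a$-surely.

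Suppose that \eqref{premise} holds and the conclusion fails. Then $\zeta=T$, and $d_E(R_n(\tau_i))\ge r_i$ by right continuity. So $d_{E_*}(f_i)\ge c_i$ for $i_0\le i\le M$, which forces $\tn{(f_i)}>4C\kappa$.
\end{proof}

\section{Exponential compact containment}\label{sec:cc}
Let $O$ be a subset of the ball $\{\|v\|\le b\}$ on which \eqref{chi} holds, and on which $\|F_n\|\le b$ for large $n$. Let $\sigma_n\le T$ be stopping times such that $X_n(t)\in O$ for $t<\sigma_n$.

As $I$ is good, $U_n$ lies $a$-surely in a fixed compact set of paths. On such a set each $N_\delta$ is bounded, and the values taken on $[0,T]$ lie in a compact subset of $\LL$ \cite[Section 3.6]{EK}. Together with Lemma \ref{osc} for $F_n(X_n)1_{[0,\sigma_n)}$, this gives integers $N(\delta)$ such that
\begin{equation}\label{Xosc}
N_\delta\big(X_n(\cdot\wedge\sigma_n)\big)<N(\delta)\quad a\text{-surely}.
\end{equation}

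\begin{lemma}\label{split}
For each $E$ and $\delta>0$, there are a finite-dimensional subspace $W\subset\Hh_0$ and a continuous map $\Pi:\Hh\to W$ such that, for all large $n$,
\[
\|F_n(v)-\Pi(F_n(v))\|\le2C\omega(\delta+d_E(v)),\qquad v\in O .
\]
\end{lemma}
\begin{proof}
Finitely many sets $B_l=\{v\in O:(l-1)\delta/2\le d_E(v)\le l\delta/2\}$, $l\ge1$, cover $O$, and $\chi(B_l)\le l\delta/2$. Hence $\chi_F(B_l)<C\omega((l+1)\delta/2)$. So there is a finite subset of $\Hh_0$ such that $F_n(B_l)$ lies within this last distance of it for all large $n$. If $W$ is the span of these finite sets, then $\dist(F_n(v),W)\le C\omega(\delta+d_E(v))$ on $O$.

The open sets $\{z:\|z-g\|<\dist(z,W)+C\omega(\delta)\}$, $g\in W$, cover $\Hh$. Take a subordinate locally finite partition of unity $\{\psi_g\}$, and let $\Pi(z)=\sum_g\psi_g(z)g$. Then $\|z-\Pi(z)\|\le\dist(z,W)+C\omega(\delta)$.
\end{proof}

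We now come to the central step.

\begin{theorem}\label{cc}
There is a compact set $\mathcal K\subset\LL$ such that, for each $\delta>0$, $a$-surely $X_n(t)\in\mathcal K^\delta$ for all $t<\sigma_n$.
\end{theorem}
\begin{proof}
We first show that for each $\eta>0$ there is a subspace $E(\eta)$ with
\begin{equation}\label{flat}
\sup_{t<\sigma_n}d_{E(\eta)}(X_n(t))\le2\eta\quad a\text{-surely}.
\end{equation}
Take $\e$ and $E_*$ from Lemma \ref{gron} for the constants $2C$ and $\eta$, and put $\delta=\e/5$. Choose $E_0\supset E_*$ with $\sup_{t\le T}d_{E_0}(U_n(t))\le\delta$ $a$-surely. Given $E_j$, take $W_j$ and $\Pi_j$ from Lemma \ref{split} for $E_j$ and $\delta$, and choose $E_{j+1}\supset E_j$ with $W_j\subset E_{j+1}\otimes\HH_0$. None of these objects is random or depends on $n$. Define
\[
Z_{n,j}=\big(F_n(X_n)-\Pi_j(F_n(X_n))\big)1_{[0,\sigma_n)},\qquad R_{n,j}=(Z_{n,j})_-\cdot Y_n .
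\]
By \eqref{sde}, $X_n(t)-U_n(t)-R_{n,j}(t)\in E_{j+1}$ for $t\le\sigma_n$. So, $a$-surely,
\begin{equation}\label{XR}
d_{E_{j+1}}(X_n(t))\le\delta+d_{E_{j+1}}(R_{n,j}(t)),\qquad t\le\sigma_n .
\end{equation}

Fix an integer $m>bN(\delta)/\delta$. Discard the exceptional events of \eqref{Xosc} and, for each $j<m$, those of \eqref{XR} and of Lemma \ref{gron} applied to $E_{j+1}$ and $Z_{n,j}$. Consider a remaining sample path, with $n$ large.

Let $\xi_1,\dots,\xi_N\in O$ be the values of $X_n$ at those of its $\delta$-exit times that precede $\sigma_n$. Then $N\le N(\delta)$, and each $X_n(t)$ with $t<\sigma_n$ is within $\delta$ of some $\xi_l$. The sum $\sum_ld_{E_j}(\xi_l)$ lies in $[0,bN(\delta)]$, and each of its terms decreases with $j$. Hence there is $j<m$ such that $d_{E_j}(\xi_l)\le d_{E_{j+1}}(\xi_l)+\delta$ for every $l$. For this $j$ and all $t<\sigma_n$,
\[
d_{E_j}(X_n(t))\le3\delta+d_{E_{j+1}}(X_n(t))\le4\delta+d_{E_{j+1}}(R_{n,j}(t)).
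\]
Lemma \ref{split} now gives $\|Z_{n,j}(t)\|\le2C\omega(\e+d_{E_{j+1}}(R_{n,j}(t)))$ for all $t$. By Lemma \ref{gron}, $d_{E_{j+1}}(R_{n,j})\le\eta$ on $[0,T]$. In view of \eqref{XR}, this proves \eqref{flat} with $E(\eta)=E_m$.

Now let $\mathcal K_L=\{v:\|v\|\le b,\ d_{E(1/l)}(v)\le2/l\text{ for }l\le L\}$ and $\mathcal K=\bigcap_L\mathcal K_L$. The set $\mathcal K$ is closed and totally bounded. Any sequence $v_L\in\mathcal K_L$ is also totally bounded, with all its limit points in $\mathcal K$. So for every $\delta>0$, some $\mathcal K_L$ is contained in $\mathcal K^\delta$. The theorem follows from $L$ applications of \eqref{flat}.
\end{proof}

Condition \ref{basic}(iii) implies, by the usual subsequence argument, that $F$ is continuous, and that for each compact $\mathcal K$ and $\e>0$ there is $\delta>0$ with
\begin{equation}\label{uc}
\|F_n(v)-F(v')\|\le\e\qquad\text{for all large }n,\ \ v'\in\mathcal K,\ \ \|v-v'\|\le\delta .
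\end{equation}
This lets us replace the stochastic integral by a finite sum.

\begin{lemma}\label{step}
For each $\e>0$, there are a finite set $A\subset\Hh_0$, an integer $N$ and $A$-valued step processes $Z_n$ such that, $a$-surely, $Z_n$ has at most $N$ jumps and
\[
\sup_t\|F_n(X_n(t))1_{\{t<\sigma_n\}}-Z_n(t)\|\le\e,\qquad\sup_{t\le\sigma_n}\|X_n(t)-U_n(t)-Z_n\cdot\bar Y_n(t)\|\le k\e .
\]
\end{lemma}
\begin{proof}
Take $\mathcal K$ from Theorem \ref{cc}, and choose $\delta$ so that \eqref{uc} holds with $\e/2$ and $3\delta$. Let $\{v_l\}$ be a finite $\delta$-net in $\mathcal K$, and pick $z_l\in\Hh_0$ within $\e/2$ of $F(v_l)$. The stopping time
\[
\zeta=\sigma_n\wedge\inf\{t:\min_l\|X_n(t)-v_l\|>2\delta\}
\]
equals $\sigma_n$ $a$-surely. Let $\tau_i$ be the $\delta$-exit times of $X_n$. On $[\tau_i,\tau_{i+1})\cap[0,\zeta)$ put $Z_n=z_l$, where $l$ is the least index with $\|X_n(\tau_i)-v_l\|\le2\delta$. Put $Z_n=0$ on $[\zeta,\infty)$.

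For large $n$, the process $F_n(X_n)1_{[0,\zeta)}-Z_n$ is bounded by $\e$, so its integral is $a$-surely bounded by $k\e$ on $[0,T]$. The stochastic integral of $Z_n$ is the pathwise sum $Z_n\cdot\bar Y_n$, and \eqref{Xosc} bounds the number of jumps.
\end{proof}

\section{LDP for stochastic differential equations}\label{sec:ldp}
We deduce the LDP from a quasi-continuity estimate of the kind used by Azencott \cite{Az} for diffusions.

\begin{proposition}\label{quasi}
Under the assumptions of Theorem \ref{main}, let $I(u,y)<\infty$, and let $x$ solve \eqref{ode} on $[0,\infty)$. For each $a>0$ and each open neighborhood $\mathcal G$ of $(u,x,y)$, there is an open neighborhood $\mathcal V$ of $(u,y)$ such that
\[
\limsup_n\frac1n\log P\big[(U_n,\bar Y_n)\in\mathcal V,\ \Xi_n\notin\mathcal G\big]\le-a .
\]
\end{proposition}
\begin{proof}
{\it Localization.} Choose $T_0$ so large that $\mathcal G$ contains every path which, after a time change close enough to the identity, is uniformly close enough to $(u,x,y)$ on $[0,T_0]$. Put $T=T_0+1$, and let $\mathcal K_x$ be the closure of $x([0,T])$.

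This set is compact, so finitely many open neighborhoods from Condition \ref{mnc} cover it. The value of $\chi_F$ on a finite union is the maximum of its values on the pieces. Hence, for small $\rho>0$, \eqref{chi} holds on $O=\mathcal K_x^\rho$. By \eqref{uc}, we may also assume that the $F_n$ are uniformly bounded on $O$ for large $n$. Section \ref{sec:cc} thus applies with $\sigma_n=T\wedge\inf\{t:X_n(t)\notin O\}$.

\smallskip\noindent{\it Selection of sample paths.} Suppose the assertion fails for the ball $\mathcal V_m$ of radius $1/m$ about $(u,y)$, for every $m$. Then there are $n_m\uparrow\infty$ and, for each $m$, a sample point at which
\[
(U_{n_m},\bar Y_{n_m})\in\mathcal V_m,\qquad \Xi_{n_m}\notin\mathcal G,
\]
and the conclusions of Lemma \ref{step} hold for $\e=1,1/2,\dots,1/m$. We evaluate all processes at these points, so the rest of the argument is deterministic.

Choose time changes $\lambda_m$, tending locally uniformly to the identity, such that $(u_m,x_m,y_m)=\Xi_{n_m}\circ\lambda_m$ satisfies $(u_m,y_m)\to(u,y)$ uniformly on $[0,T_0]$. Put
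\[
s_m=T_0\wedge\lambda_m^{-1}(\sigma_{n_m}),\qquad g_m=F_{n_m}(x_m)1_{[0,s_m)},\qquad\tilde x_m=u+g_m\cdot y .
\]
Integrals of step functions commute with time changes. So for $l\le m$ there are step functions $z_{m,l}$ with
\[
\sup_t\|g_m(t)-z_{m,l}(t)\|\le1/l,\qquad\sup_{t\le s_m}\|x_m(t)-u_m(t)-z_{m,l}\cdot y_m(t)\|\le k/l .
\]
For fixed $l$, they take values in one finite subset of $\Hh_0$ and have a bounded number of jumps. Hence $z_{m,l}\cdot(y_m-y)\to0$ uniformly on $[0,T_0]$ as $m\to\infty$. Using Lemma \ref{fv} and \eqref{det}, and letting $l\to\infty$, we get
\begin{equation}\label{close}
\sup_{t\le s_m}\|x_m(t)-\tilde x_m(t)\|\to0 .
\end{equation}

\noindent{\it Compactness.} For fixed $l$, the paths $z_{m,l}\cdot y$ start at $0$ and lie in one finite-dimensional space. Their increments are dominated by those of a single increasing cadlag function, namely a multiple of the variation of finitely many coordinates of $y$. Split $[0,T_0]$ into finitely many sets on which this function varies little. It follows that $\{z_{m,l}\cdot y\}_m$ is totally bounded in the uniform norm on $[0,T_0]$. By \eqref{det}, so is $\{\tilde x_m\}$. Along a subsequence, $\tilde x_m\to\tilde x$ uniformly and $s_m\to s$.

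\smallskip\noindent{\it Identification of the limit.} Let $\hat x=u+F(\tilde x)\cdot y$. By \eqref{close} and \eqref{uc}, $\sup_{t<s_m}\|g_m(t)-F(\tilde x(t))\|\to0$. With \eqref{det} and \eqref{close}, this gives $\sup_{t\le s_m}\|x_m(t)-\hat x(t)\|\to0$. Thus $\tilde x=\hat x$ on $[0,s)$, and uniqueness gives $\tilde x=x$ there. By \eqref{det}, $\hat x=x$ on the closed interval $[0,s]$. Both paths are right continuous, so
\[
\sup_{t\le s_m}\|x_m(t)-x(t)\|\to0 .
\]
If $m$ is large and $s_m<T_0$, then $\sigma_{n_m}<T$, and so $\dist(x_m(s_m),\mathcal K_x)\ge\rho$. This is incompatible with the last display. Therefore $s_m=T_0$ eventually, and then $\Xi_{n_m}\in\mathcal G$ for large $m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the LDP holds and $J$ is good, the contraction principle gives $I(u,y)=\inf_xJ(u,x,y)$. So \eqref{ode} is solvable whenever $I(u,y)<\infty$.

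Conversely, assume solvability, and write $\Gamma(u,y)=(u,x,y)$ on $\{I<\infty\}$.

\smallskip\noindent{\it Lower bound.} Let $\mathcal G$ be open and contain $\Gamma(u,y)$. Proposition \ref{quasi} with $a>I(u,y)$, together with the lower bound for $\mathcal V$, gives $\liminf_nn^{-1}\log P[\Xi_n\in\mathcal G]\ge-I(u,y)$.

\smallskip\noindent{\it Upper bound.} Let $\mathcal C$ be closed and $0<a<\inf_{\mathcal C}J$. Apply the proposition with $\mathcal G=\mathcal C^c$ at each point of the compact set $\{I\le a\}$, and extract a finite subcover from the sets $\mathcal V$. The input lies $a$-surely in their union. Hence $\Xi_n\notin\mathcal C$ $a$-surely.

\smallskip\noindent{\it Goodness.} It suffices to show that $\Gamma$ is continuous on each set $\{I\le c\}$. Let $(u_j,y_j)\to(u,y)$ in this set, and take $a>c$. Let $\mathcal V$ correspond to an open ball $\mathcal G$ about $\Gamma(u,y)$. Suppose that $(u_j,y_j)\in\mathcal V$ but $\Gamma(u_j,y_j)\notin\bar{\mathcal G}$. Let $\mathcal V'$ be given by the proposition for $(u_j,y_j)$ and the complement of $\bar{\mathcal G}$. Then the input $a$-surely avoids $\mathcal V\cap\mathcal V'$, contrary to the lower bound at $(u_j,y_j)$. So $\Gamma(u_j,y_j)\in\bar{\mathcal G}$ for large $j$.
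\end{proof}

\section{Necessity of the conditions}\label{sec:sharp}
We prove Theorem \ref{sharp}. Choose subspaces $E_1\subset E_2\subset\cdots$ with dense union, and unit vectors $v_n\in E_{n+1}$ with $d_{E_n}(v_n)=1$. The seminorms $d_n=d_{E_n}$ tend to $0$ uniformly on compact sets. So $\{X_n\}$ is not tight if, for some fixed $t_0$ and $r>0$, $\sup_{t\le t_0}d_n(X_n(t))\ge r$ for all $n$.

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)}]
{\it The vectors.} Let $M_n=4^{n^2}$ and $S_n=\{1,\dots,n\}\times\{1,\dots,M_n\}$. We need a constant $K$ and vectors $f_{n,i,j}\in\LL_0$, $(i,j)\in S_n$, with
\begin{equation}\label{vec}
d_n(f_{n,i,j})\ge c_i,\qquad w(f_{n,1,j_1},\dots,f_{n,n,j_n})\le K\quad\text{for all }j_1,\dots,j_n .
\end{equation}
In (i), the negation of Definition \ref{adm} supplies such vectors, not depending on $j$. After doubling them and enlarging $K$, we can move them into $\LL_0$. In this case put $q=2$.

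In (ii), choose finitely many functionals of norm one, say $d$, which norm $E_n$ within a factor $2$. If $v$ lies in their common kernel and $e\in E_n$, then $\|e\|\le2\|v-e\|$, and so $d_n(v)\ge\|v\|/3$. Take a $2$-isomorphic copy of $\ell_q^{(d+1)|S_n|}$ in $\LL_0$. Each block of $d+1$ coordinates contains a nonzero vector of the kernel. This yields vectors $g_{i,j}$ with $d_n(g_{i,j})\ge1/6$ and $\|\sum\eta_{i,j}g_{i,j}\|\le\|\eta\|_q$. Then $f_{n,i,j}=6c_ig_{i,j}$ satisfies \eqref{vec} with $K=6\|(c_i)\|_q$.

\smallskip\noindent{\it The spaces and the coefficient.} Let $q'\le2$ be conjugate to $q$. Let $\HH$ be the $c_0$-sum of the spaces $\ell_{q'}(S_n)$, with the unit vectors $e_{n,i,j}$ as the sequence $(\phi_j)$. Put $G_n=\sum_{i,j}f_{n,i,j}\otimes e_{n,i,j}$, and define on $\Hh_0$
\[
\|z\|=\inf\Big\{\|z'\|_\pi+6\max_n|\beta_n|:\ z=z'+\sum_n\beta_nG_n\Big\},
\]
the sums being finite. The coordinate maps $z\mapsto z(n,i,j)\in\LL$ are continuous for this seminorm. So it is a norm, and these maps extend to $\Hh$.

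In (ii), $\HH^*$ is the $\ell_1$-sum of the spaces $\ell_q(S_n)$, so the injective norm of $\sum\beta_nG_n$ is at most $6\max|\beta_n|$. Our norm is then a reasonable crossnorm.

Define
\begin{equation}\label{Fdef}
F(x)=\sum_n\omega(d_n(x)\wedge1)\,G_n .
\end{equation}
The series converges because $d_n(x)\to0$. Also $\|F\|\le6$ and $\|F(x)-F(x')\|\le6\omega(\|x-x'\|)$.

\smallskip\noindent{\it The processes.} Let $j_1,\dots,j_n$ be independent and uniform on $\{1,\dots,M_n\}$, and let the filtration reveal $j_i$ at time $1/i$. Put
\[
U_n\equiv r_{n+1}v_n,\qquad Y_n(h,t)=2\sum_{i\le n,\ 1/i\le t}\theta_i\,h(n,i,j_i),
\]
where the adapted signs $\theta_n,\dots,\theta_1$ are chosen successively as follows.

At time $1/i$, the solution moves from its current value $x$ to $x+\theta_i\Delta$, where $\Delta=2\omega(d_n(x)\wedge1)f_{n,i,j_i}$. Since $d_n$ is a seminorm, we can choose $\theta_i$ with $d_n(x+\theta_i\Delta)\ge d_n(\Delta)$. If $d_n(x)\ge r_{i+1}$, then $d_n(\Delta)\ge2^{-i}c_i=r_i$. By induction $d_n(X_n(1))\ge r_1$, so $\{X_n\}$ is not tight.

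On the other hand, $U_n\to0$, and each coordinate of $\bar Y_n$ vanishes for all but one $n$. So the inputs satisfy an LDP whose rate function is finite only at $(0,0)$. There \eqref{ode} has the unique solution $0$.

\smallskip\noindent{\it The UET property.} Let $Z$ be simple with $\|Z\|\le1$. Write $Z(\frac1i-)=z'_i+\sum_m\beta_{i,m}G_m$ with $\|z'_i\|_\pi\le2$ and $|\beta_{i,m}|\le1/3$, the decomposition depending only on $j_{i+1},\dots,j_n$. By \eqref{vec},
\[
\sup_t\|Z_-\cdot Y_n(t)\|\le K+2\sum_{i\le n}\|z'_i(n,i,j_i)\| .
\]
This is at most $K+4n$, so $Y_n$ is standard. For $h\in\HH$, the average of $|h(n,i,j)|$ over $j$ is at most $M_n^{-1/2}\|h\|$. Hence each $\|z'_i(n,i,j_i)\|$ has mean at most $2M_n^{-1/2}$, and $p_n(T,K+1)\le4n2^{-n^2}$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Realize $\LL=\HH$ as the Hilbert sum of the spaces $\ell_2(S_n)$, and let $G_n$ be the projection onto the $n$th summand. Repeat the construction with $d_n(x)=\|G_nx\|$, $v_n=e_{n,1,1}$ and $f_{n,i,j}=c_ie_{n,i,j}$. Define $F$ by \eqref{Fdef}, and let $Y_n$ jump by $2\theta_ic_ie_{n,i,j_i}$ at time $1/i$. Only the UET property needs a new argument.

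If $\|Z\|\le1$ in operator norm, then $R=Z_-\cdot Y_n$ is bounded by $2n$. At time $1/i$, $\|R\|^2$ increases by at most
\[
4c_i^2+4\big|\big\langle Z(\tfrac1i-)^*R(\tfrac1i-),e_{n,i,j_i}\big\rangle\big| .
\]
The last term has mean at most $8nM_n^{-1/2}$. So $p_n(T,k)\le8n^22^{-n^2}$ for $k^2=1+4\sum c_i^2$.
\end{proof}

The last part is an instance of uniqueness without continuous dependence, a known phenomenon in infinite dimensions \cite{GS}. We need an example with a prescribed modulus.

\begin{proof}[Proof of {\rm(iv)}]
Let
\[
\psi_n(x)=\sup_{1/n\le s\le1}\big(s-4\|x-sv_n\|\big)^+,\qquad F(x)=\sum_n\omega(\psi_n(x))v_n .
\]
Each $\psi_n$ is $4$-Lipschitz, and $\psi_n(sv_n)=s$ for $1/n\le s\le1$. For $m<n$ and $s,s'\ge0$,
\[
\|sv_n-s'v_m\|\ge\max(s,s'-s)\ge(s+s')/3 .
\]
So the support $A_n$ of $\psi_n$ is at distance at least $1/(12n)$ from the origin and from all the other supports. Hence $\|F\|\le1$ and $\|F(x)-F(x')\|\le8\omega(\|x-x'\|)$.

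The field $F$ vanishes on $\{0<\dist(\cdot,A_n)<1/(12n)\}$, so no solution of $\dot x=F(x)$ crosses this region. The only solution starting at $0$ is therefore constant. Starting from $U_n\equiv v_n/n$, however, there is a global solution $X_n(t)=s(t)v_n$ with $\dot s=\omega(\psi_n(sv_n))$. It reaches $v_n$ before time $\int_0^1dr/\omega(r)<\infty$.
\end{proof}

\section{Examples}\label{sec:ex}
Theorem \ref{main} leaves only properties of the inputs, of the coefficients and of a deterministic equation to be checked.

\begin{example}[Finite-dimensional equations]
Let $\dim\LL<\infty$. Let $Y_n$ be $\R^d$-valued, with characteristics $(B_n,C_n,\nu_n)$ relative to the truncation $x1_{\{|x|\le b\}}$. Suppose that, for some $\gamma>0$ and each $t$, the variables
\[
\Lambda_n(t)={\rm Var}(B_n)_t+n\operatorname{tr}C_n(t)+\frac1n\int\big(e^{\gamma n|x|}-1-\gamma n|x|1_{\{|x|\le b\}}\big)\,\nu_n([0,t]\times dx)
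\]
are exponentially tight.

For predictable $H$ with $|H|\le1$, put $R=(H1_{\{\Lambda_n\le\lambda\}})\cdot Y_n$. The Laplace cumulant $G$ of $\gamma nR$ is at most $cn\lambda$, where $c=\max(1,\gamma^2)$. The process $e^{\gamma nR}/\mathcal E(G)$ is a positive local martingale \cite[Section 4.1]{Puh}, and $\mathcal E(G)\le e^G$. Hence
\[
P\Big[\sup_{t\le T}H\cdot Y_n(t)>k\Big]\le e^{n(c\lambda-\gamma k)}+P[\Lambda_n(T)>\lambda].
\]
So $\{Y_n\}$ is UET, and Corollary \ref{cor}(i) applies.

The assumptions of \cite[Theorem 1.1]{HWD} imply ours, with $\gamma=1/r$ in the notation there. That theorem therefore holds without quasi-left-continuity and without its restriction on $r$. It also holds for every continuous $F$ for which \eqref{ode} has exactly one solution on each bounded interval whenever $I(u,y)<\infty$.
\end{example}

\begin{example}[Evolution equations]
Let $\LL$ be an infinite-dimensional Hilbert space, and let $\Hh$ carry the Hilbert--Schmidt norm. Let $S(t)$ be a strongly continuous contraction semigroup on $\LL$, not necessarily compact. Let $U_n,Y_n$ be as in Condition \ref{basic}, and let $F$ be continuous and satisfy Condition \ref{mnc} with an Osgood modulus. Consider cadlag solutions of
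\[
X_n(t)=U_n(t)+\int_0^tS(t-s)F(X_n(s-))\,dY_n(s).
\]
Suppose that, when $I(u,y)<\infty$, the same equation with input $(u,y)$ has exactly one cadlag solution on each bounded interval. Then $\{\Xi_n\}$ satisfies the LDP with rate function \eqref{rate}, where this equation replaces \eqref{ode}. For results with L\'evy noise, see \cite{SZ,Dad}.

To see this we use a dilation, as in \cite{HS,FTT}. By the Sz.-Nagy theorem, $S(t)=QV(t)|_{\LL}$, where $V$ is a strongly continuous unitary group on a separable Hilbert space $\mathbb K\supset\LL$ and $Q$ is the projection onto $\LL$. Put $\xi_n(t)=\int_0^tV(-s)F(X_n(s-))\,dY_n(s)$, so that $X_n=U_n+QV\xi_n$.

The process $(t,U_n,\xi_n)$ solves an equation of the form \eqref{sde} in $\R\oplus\LL\oplus\mathbb K\cong\LL$, with input $(t,U_n,0)$ and coefficient
\[
(t,v,\xi)\mapsto\big(0,0,V(-t)F(v+QV(t)\xi)\big).
\]
This map is continuous, though it need not be uniformly continuous on any ball. It satisfies Condition \ref{mnc}, because $\chi(\bigcup_{|t|\le T}V(t)B)\le\chi(B)$ for any strongly continuous group of isometries. The same substitution matches the solutions of the two deterministic equations. Theorem \ref{main}(c) and the contraction principle give the claim.
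\end{example}

\appendix
\section{Appendix}
\subsection{Cotype}
A Banach space has {\bf cotype} $q\in[2,\infty)$ if $(\sum\|f_i\|^q)^{1/q}$ is bounded by a constant times the average of $\|\sum\pm f_i\|$ over all signs. The space $L^p$ has cotype $\max(p,2)$ and, if infinite-dimensional, contains every $\ell_p^m$ isometrically. By Dvoretzky's theorem, every infinite-dimensional space contains almost isometric copies of every $\ell_2^m$. By the Maurey--Pisier theorem \cite{MP}, a space without finite cotype contains almost isometric copies of every $\ell_\infty^m$. A small perturbation moves such copies into any dense subspace. See \cite{DJT} for these facts.

\begin{proof}[Proof of Corollary \ref{cor}]
For (i), take $E=\LL$ in Definition \ref{adm}. If $\LL$ has cotype $q$ and $\sum c_i^q=\infty$, then $(\LL,\omega)$ is admissible with $E=\{0\}$. For $\omega(r)=r$ we have $c_i=1$. So (ii) follows from cases (a) and (b) of Theorem \ref{main}, and from Theorem \ref{sharp}(ii) with $q=\infty$. The cotype bound also gives sufficiency in (iii). Necessity follows from Theorem \ref{sharp}(ii) with $q=\max(p,2)$, since by Theorem \ref{main} an admissible pair has no counterexample.
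\end{proof}

\subsection{A lemma on admissible pairs}
\begin{lemma}\label{geom}
In each case of Theorem \ref{main}, the following hold for every $K>0$.
\begin{enumerate}
\item For each $i_0\ge1$, there are $M\ge i_0$ and $E$ such that $\tn{f_{i_0},\dots,f_M}>K$ whenever $d_E(f_i)\ge c_i$ for $i_0\le i\le M$.
\item There is $N$ such that $\tn{f_1,\dots,f_N}>K$ whenever $\|f_i\|\ge1$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
In cases (b) and (c) both claims are immediate, since $\sum c_i=\infty$. Consider case (a). By \eqref{matrix}, $w$ does not increase when vectors are shortened or deleted.

(i) Apply Definition \ref{adm} with $K+i_0$ to get $E$ and a length $M$, which we may take to be at least $i_0$. If $E=\LL$, there is nothing to prove. Otherwise, complete the sequence by putting $f_i=v$ for $i<i_0$, where $\|v\|=d_E(v)=1$. This increases $w$ by less than $i_0$.

(ii) We may assume $\|f_i\|=1$. Since $c_i\le1$, Definition \ref{adm} with $4K$ gives $N_1$ and $E$ such that any $N_1$ vectors with $d_E\ge1/4$ have $w>K$. The unit vectors with $d_E<1/4$ can be covered by a finite number $N_2$ of balls of radius $1/3$. The sum of $m$ unit vectors from one such ball has norm at least $m/3$. So any $N\ge N_1+N_2(3K+1)$ will do.
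\end{proof}

\end{document}
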